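# Connectivity and Hamiltonicity of uniform random intersection graphs for all label and pool sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each of $n$ vertices an independent uniformly random $k$-subset of an $m$-set, and join two vertices if their sets share at least $s$ elements. For every fixed $s\ge1$ and all $s<k\le m$, we prove that with high probability minimum degree is the only obstruction to $r$-connectivity, to Hamiltonicity and, for even $n$, to a perfect matching. We obtain the exact limiting probabilities and a hitting time theorem. Near and above the threshold, the conclusions survive the deletion of any vertex set that is sparse in every neighbourhood.

## 1. Introduction

Fix $s\ge1$, and let $k=k(n)$ and $m=m(n)$ satisfy $s<k\le m$. Each vertex $v\in V=[n]$ receives an independent uniformly random $k$-subset $x_v$ of $[m]$, called its *label*. In $G=G_s(n,m,k)$, distinct vertices $u,v$ are adjacent when $|x_u\cap x_v|\ge s$. Let $p$ be the probability that two given vertices are adjacent, and put $\lambda=np$.

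We write $\delta$ for minimum degree, $\kappa$ for vertex connectivity, and "whp" for "with probability tending to 1". The closed neighbourhood of a set $S$ is $N[S]$, and $N(S)=N[S]\setminus S$.

### Previous results

Blackburn and Gerke [1] studied $s=1$. For $m=\lfloor n^\alpha\rfloor$ they proved that $G$ is whp connected if $\liminf k^2n/(m\log n)>1$, and whp disconnected if $\limsup k^2n/(m\log n)<1$. The best later results known to us are the following; see also the survey [17].

* **Connectivity, $s=1$.** Rybarczyk [12] found the limiting probability for all $k\ge2$. See also Yağan and Makowski [13].
* **$r$-connectivity, $s=1$.** Zhao, Yağan and Gligor [16] found the limiting probability when $m=\Omega(n)$.
* **General $s$, small $k$.** When $k$ is at most a small power of $\log n$, Bloznelis and Łuczak [2] treated connectivity and perfect matchings, and Bloznelis and Rybarczyk [4] treated $r$-connectivity.
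* **General $s$, large $m$.** Zhao [15] proved a zero–one law for $r$-connectivity when $m=\Omega(n)$ and $k^2=o(m)$.
* **Hamilton cycles and perfect matchings, large $m$.** The limiting probabilities are known for $s=1$ when $m\gg n\log^5n$, and for $s\ge2$ when $m$ is at least about $n^{2-1/s}$ [14, 17].
* **Hamilton cycles, $s=1$, small $m$.** Bloznelis and Radavičius [3] showed that $n\ge\frac m2(\log m+\log\log m+\omega(1))$ suffices. For fixed $k$, this exceeds the connectivity threshold by a factor of $k^2/2$.

For $s=1$, these results leave the sharp Hamiltonicity threshold undetermined throughout $2\le k=O(\log^3n)$. For $s\ge2$, they leave even the connectivity threshold undetermined when $n^{1/s+\varepsilon}\le m=o(n)$.

### New results

We remove all these restrictions on $k$ and $m$. Call $D\subseteq V$ *$t$-thin* if $|N[v]\cap D|\le t$ for every $v\in V$.

**Theorem 1.** *For every $s\ge1$ there is $c=c(s)>0$ with the following property. If $s<k\le m$ and $\lambda\ge(1-c)\log n$, then whp the following hold simultaneously for all $c\lambda$-thin sets $D$.*

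*(a) The vertices of degree at least 2 in $G-D$ form the vertex set of a cycle. Every vertex of degree 1 in $G-D$ has its neighbour on this cycle.*

*(b) $G-D$ has a matching covering all but at most one of its non-isolated vertices.*

**Theorem 2.** *Fix $s,r\ge1$, and let $s<k\le m$ be arbitrary functions of $n$. Then whp:*

* *$\kappa(G)\ge\min\{\delta(G),c\lambda\}$, and $G$ is $r$-connected if and only if $\delta(G)\ge r$;*
* *$G$ is Hamiltonian if and only if $\delta(G)\ge2$;*
* *for even $n$, $G$ has a perfect matching if and only if $\delta(G)\ge1$.*

*Put $\tilde\lambda=n\binom ks^2/\binom ms$. If $\tilde\lambda-\log n-(r-1)\log\log n\to\omega\in[-\infty,\infty]$, then*
$$\Pr(G\text{ is }r\text{-connected})\to\exp\big(-e^{-\omega}/(r-1)!\big).$$
*The same limit holds for Hamiltonicity when $r=2$, and for a perfect matching when $r=1$ and $n$ is even.*

For $s=1$ we have $\tilde\lambda=k^2n/m$. So the Blackburn–Gerke condition $\liminf k^2n/(m\log n)>1$ gives Hamiltonicity and $r$-connectivity for every fixed $r$, for all $2\le k\le m$. The connectivity statement with $s=r=1$ is Rybarczyk's theorem.

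**Theorem 3.** *Fix $s,r\ge1$, and let $s<k\le m$ vary so that $p\to0$. Add randomly labelled vertices one at a time, obtaining graphs $G_2\subset G_3\subset\cdots$. Whp the first $G_t$ of minimum degree at least $r$ is $r$-connected, and the first $G_t$ of minimum degree at least 2 is Hamiltonian.*

The condition $k>s$ is necessary, since for $k=s$ the graph is a disjoint union of cliques. Also, $\kappa=\delta$ does not hold for all parameters. For $(s,k,m)=(1,2,4)$, whp $\delta\sim5n/6$ while $\kappa\le(2/3+o(1))n$.

### Method and quoted tools

For large $k$, we prove expansion by representing each vertex set by a small greedily chosen subset, in the spirit of Kleitman and Winston. We then use Theorem A below. Treating a few widely separated low-degree vertices apart from an expanding core is a classical strategy. Chen, Chen, Im and Wang [5] recently combined it with a strengthening of Theorem A to study random edge subgraphs of pseudorandom graphs.

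For bounded $k$, the graph has disjoint linear-size sets with no edge between them, so Theorem A need not apply. Instead we build an Euler tour on $s$-subsets of $[m]$. This generalises the colour graph of [1] and uses ideas of Harary and Nash-Williams, Jaeger, and Zhan on Hamiltonian line graphs.

A graph on $n\ge3$ vertices is a *$C$-expander* if $|N(S)|\ge C|S|$ whenever $|S|<n/(2C)$, and any two disjoint sets of at least $n/(2C)$ vertices are joined by an edge.

**Theorem A** (Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [7]). *For every sufficiently large $C$, every $C$-expander is Hamiltonian.*

**Theorem B** (Frank, Király and Kriesell, together with a theorem of Lovász; see [8]). *Let $\mathcal H$ be a hypergraph, with repeated hyperedges allowed. Suppose that, for every partition $\mathcal P$ of its vertex set, at least $2(|\mathcal P|-1)$ hyperedges meet more than one part. Then there are two spanning trees on $V(\mathcal H)$ whose edges can all be assigned distinct hyperedges containing them.*

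We also use the Lovász local lemma, the spectrum of the Johnson scheme, and the following form of Pósa's lemma [11]. If a graph has a Hamilton path starting at $v$, then there is a nonempty set $Q$ with $|N(Q)|<2|Q|$, each vertex of which ends a Hamilton path starting at $v$.

For a binomial variable $Y$ of mean $\nu$, we use the Chernoff bounds
$$\Pr(Y\le\nu/2)\le e^{-\nu/8},\qquad \Pr(Y\ge t)\le(e\nu/t)^t,\qquad \Pr(Y\le t)\le e^{-\nu}(e\nu/t)^t,$$
the last for $0<t\le\nu$. Throughout, $n$ is sufficiently large.

## 2. The space of labels

Let $\mu$ be the uniform probability measure on the set $\Omega$ of $k$-subsets of $[m]$. Put
$$B(x)=\{y\in\Omega:|x\cap y|\ge s\},\qquad B(T)=\bigcup_{v\in T}B(x_v)\quad(T\subseteq V).$$
Thus $\mu(B(x))=p$ and $N[T]=\{v:x_v\in B(T)\}$. Call the $s$-subsets of $[m]$ *joints*, and set
$$q=\binom ks\ge2,\qquad M=\binom ms,\qquad \tilde p=\frac{q^2}{M},\qquad\theta=\frac{(k-s)^2}{m-s}.$$

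**Lemma 4.**

*(i) We have $q/M\le p\le\tilde p$ and $\tilde p-p\le\theta\tilde p$. Also $\mu\{y:|x\cap y|>s\}\le\theta\tilde p$ for every $x$.*

*(ii) We have $\min\{\theta,1/2\}^s\le2\,s!\,p$.*

*(iii) The measure $\mu(B(x)\cap B(y))$ is $O_s(\theta\tilde p)$ if $|x\cap y|<s$, and is at most $\tilde p/2+O_s(\theta\tilde p)$ if $|x\cap y|=s$.*

*Proof.* (i) A random label contains a given joint with probability $q/M$, so $p\ge q/M$. Let $I=|x\cap y|$ with $y$ random. Then $\mathbb E\binom Is=\tilde p$ and $(s+1)\mathbb E\binom I{s+1}=\theta\tilde p$. The other claims follow from $\mathbf 1_{I>s}\le\binom I{s+1}$ and
$$0\le\binom Is-\mathbf 1_{I\ge s}\le(s+1)\binom I{s+1}.$$

(ii) We have $s!\,\tilde p=\prod_{i<s}(k-i)^2/(m-i)\ge\theta^s$. If $\theta\le1/2$, then $p\ge\tilde p/2$ and we are done. Otherwise increase $m$ to $s+2(k-s)^2$. This makes $\theta=1/2$, and it does not increase the hypergeometric tail probability $p$.

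(iii) If $z\in B(x)\cap B(y)$, then either $z$ contains an $s$-subset of $x\cap y$, or $|z\cap(x\cup y)|\ge s+1$. The first event is impossible if $|x\cap y|<s$, and has probability $q/M\le\tilde p/2$ if $|x\cap y|=s$. The second has probability at most $\binom{2k}{s+1}\binom k{s+1}/\binom m{s+1}$. This is $O_s(\theta\tilde p)$ because $\binom{2k}{s+1}\le(s+2)^{s+1}\binom k{s+1}$. ∎

Call the parameters *sparse* if $\lambda\le\log^2n$, and *dense* otherwise. In the sparse case, Lemma 4 gives
$$\theta\le n^{-1/s+o(1)},\qquad \tilde p=(1+O(\theta))p,\qquad\tilde\lambda=\lambda+o(1).\tag{1}$$

For a set $\mathcal X$ of joints, let $\partial\mathcal X$ be the set of labels containing both a joint in $\mathcal X$ and a joint outside $\mathcal X$.

**Lemma 5.**

*(i) If $|\mathcal X|\le M/2$, then $\mu(\partial\mathcal X)\ge|\mathcal X|/(2kM)$.*

*(ii) For every $\rho\in(0,1)$ there is $k_0=k_0(s,\rho)$ such that, for $m\ge k\ge k_0$, $U\subseteq\Omega$ and $t>0$,*
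$$\mu\Big\{x:\Big|\frac{\mu(B(x)\cap U)}p-\mu(U)\Big|\ge t\Big\}\le\frac{\rho^2\mu(U)}{t^2}.\tag{2}$$

*Proof.* We use standard facts on the Johnson scheme [10, Chapter 6]. The space $L^2(\Omega)$ is an orthogonal sum of spaces $E_i$, $0\le i\le\min\{k,m-k\}$, where $E_0$ consists of the constants. For $i\ge1$ we have $\dim E_i=\binom mi-\binom m{i-1}$, which is at least $m-1$ if $m\ge5$. Every matrix whose $(x,y)$ entry depends only on $|x\cap y|$ acts as a scalar on each $E_i$.

For the matrix with entries $\binom{|x\cap y|}s$, this scalar is $\binom{k-i}{s-i}\binom{m-s-i}{k-s}$ when $i\le s$, and $0$ otherwise. In particular, for $i\ge1$ it is nonnegative and at most $s/k$ times the scalar on $E_0$.

(i) This matrix equals $\Lambda^{\mathsf T}\Lambda$, where $\Lambda$ is the inclusion matrix of joints in labels. Choose a random label, and then two independent random joints $J,J'$ inside it. The transition matrix from $J$ to $J'$ is a multiple of $\Lambda\Lambda^{\mathsf T}$, so its second eigenvalue is at most $s/k$. With $f=|\mathcal X|/M$, we get
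$$\mu(\partial\mathcal X)\ge\Pr(J\in\mathcal X,\ J'\notin\mathcal X)\ge(1-s/k)f(1-f)\ge f/(2k).$$

(ii) Let $\sigma$ be the norm, on mean-zero functions, of the operator sending $g$ to $x\mapsto\int_{B(x)}g\,d\mu$. By Chebyshev's inequality it suffices to prove $\sigma\le\rho p$.

The kernel $\binom{|x\cap y|}s-\mathbf 1_{y\in B(x)}$ is symmetric and nonnegative, and all its row integrals equal $\tilde p-p$. Its operator norm is therefore at most $\theta\tilde p$, and so $\sigma\le(s/k+\theta)\tilde p$. If $\theta\le\rho/4$ and $k\ge4s/\rho$, this is at most $\rho p$.

If $\theta>\rho/4$, then $p\ge(\rho/4)^s/(2\,s!)$ by Lemma 4(ii). The squared eigenvalues of our operator sum to $p$. The bound on $\dim E_i$ then gives $\sigma^2\le p/(m-1)\le p/(k-1)$, which is at most $\rho^2p^2$ for large $k$. ∎

## 3. Typical properties and a reduction

In Sections 3–5, put $\varepsilon=1/(10s)$ and assume $\lambda\ge(1-\varepsilon)\log n$. By passing to subsequences, we may assume that the parameters are always sparse or always dense.

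Choose $a=a(s)\in(0,1/10)$ with $(e/a)^{2a}\le e^{\varepsilon/2}$, and let
$$Z=\{v:\deg v<a\lambda\}.$$

**Lemma 6.** *Whp $G$ has maximum degree at most $10\lambda$, we have $|Z|\le\sqrt n$, and distinct vertices of $Z$ are at distance at least 5.*

*Proof.* The first claim follows from $n(e/10)^{10\lambda}=o(1)$. By the choice of $a$, a binomial variable of mean $\nu\in[\lambda/2,2\lambda]$ is at most $2a\lambda$ with probability at most $e^{-\nu+\varepsilon\lambda/2}$. Hence
$$\mathbb E|Z|\le ne^{-(1-\varepsilon)\lambda}\le n^{2\varepsilon}.$$
This proves the second claim, and shows that whp $Z=\emptyset$ in the dense case.

Now assume the sparse case. By Lemma 4(i) and (1), the expected number of pairs of distinct vertices $u,v$ with $u\in Z$ and $|x_u\cap x_v|>s$ is at most
$$n^2\theta\tilde p\,e^{-(1-\varepsilon)\lambda}\le n^{2\varepsilon-1/s+o(1)}=o(1).$$

Next, condition on the labels along a path of length between 1 and 4 whose ends $u,v$ satisfy $|x_u\cap x_v|\le s$. By Lemma 4(iii), $1.4p\le\mu(B(x_u)\cup B(x_v))\le2p$. If $u,v\in Z$, then at most $2a\lambda$ vertices outside the path have labels in this union. This has conditional probability at most $e^{-1.3\lambda}$. So the expected number of such paths with both ends in $Z$ is at most $4n\lambda^4e^{-1.3\lambda}=o(1)$. ∎

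The next lemma shows that sets of labels described by a connected set of vertices are well populated. Restricting to connected sets is what makes the union bound small enough.

**Lemma 7.** *Fix $\xi>0$ and $L\ge1$. To every tuple of $t$ labels, assign deterministically a family of at most $L^t$ subsets of $\Omega$. Whp the following holds. If $G[A]$ is connected, $U$ belongs to the family assigned to $(x_v)_{v\in A}$, and*
$$n\mu(U)\ge\max\{\xi\lambda|A|,\ 100\log n\},$$
*then at least $n\mu(U)/4$ vertices have labels in $U$.*

*Proof.* The hypothesis forces $t=|A|\le n/2$. Condition on the labels of $A$. The other labels remain independent, so a given $U$ fails with probability at most
$$e^{-n\mu(U)/16}\le n^{-3}e^{-\xi\lambda t/32}.$$
A given tree on $A$ lies in $G$ with probability $p^{t-1}$. So the expected number of connected $t$-sets is at most $\binom ntt^{t-2}p^{t-1}\le n(e\lambda)^t$. The total failure probability is at most
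$$n^{-2}\sum_{t\ge1}\big(eL\lambda e^{-\xi\lambda/32}\big)^t=o(1).\qquad∎$$

**Reduction.** Assume the conclusions of Lemma 6. Let $0<c\le\min\{\varepsilon,a/2\}$, and let $D$ be $c\lambda$-thin. Let $z_1,\dots,z_\ell$ be the vertices of $Z\setminus D$ with at least two neighbours outside $D$. Choose two such neighbours $z_i^-,z_i^+$ for each $i$, and put
$$X=\{z_i^-,z_i^+:1\le i\le\ell\},\qquad W=V\setminus(D\cup Z\cup X).$$
By Lemma 6, the $2\ell$ chosen neighbours are distinct and lie outside $Z$. Every closed neighbourhood contains at most one vertex of $Z$ and at most two of $X$. Therefore
$$V\setminus W\text{ is }2c\lambda\text{-thin}.\tag{3}$$
Every vertex outside $D\cup Z$ has degree at least $a\lambda/2$ in $G-D$, and $Z$ is independent. So Theorem 1(a) follows once we show that
$$G\text{ has a cycle with vertex set }W\cup X\cup\{z_1,\dots,z_\ell\}.\tag{$*$}$$
In each of the next two sections, we first establish properties of $G$ that do not involve $D$. We then deduce $(*)$ for every $D$.

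## 4. Large labels

Fix $C\ge20$ for which Theorem A holds, and put
$$K=C+1,\quad b=\frac a{400},\quad\eta=\frac b{12K},\quad\alpha=\frac b{100K},\quad\beta=\frac\alpha8,\quad h=\lceil\alpha n\rceil.$$
Choose $\rho>0$ so small that $(32e\rho^2/\eta)^{\eta/4}\le e^{-2}$ and $\rho^2\le2\beta^3$. Let $k_0=k_0(s,\rho)$, which depends only on $s$. In this section $k\ge k_0$ and $c\le b/4$.

### 4.1 Expansion

Call $T\subseteq V$ *scattered* if $\mu(B(T'))\ge p|T'|/2$ for every $T'\subseteq T$. Call a nonempty set a *cluster* if it is connected in the graph $G^2$, which joins vertices at distance at most 2 in $G$.

**Lemma 8.** *Whp the following hold.*

*(i) Every $S\subseteq V$ contains a scattered set $T$ with $\lambda|T|\ge\min\{|S|/\eta,\ n/4\}$.*

*(ii) Every scattered cluster $T\subseteq V\setminus Z$ satisfies $|N[T]|\ge b\lambda|T|$.*

*(iii) Any two disjoint sets of at least $h$ vertices are joined by an edge.*

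*Proof.* (i) Define
$$\operatorname{cl}(T)=\{x\in\Omega:\mu(B(x)\cap B(T))>p/2\}.$$
Fix $T$ of size $u$, where $1\le u\le1/(4p)$, and condition on its labels. Since $\mu(B(T))\le pu\le1/4$, inequality (2) gives $\mu(\operatorname{cl}(T))\le16\rho^2pu$. The probability that at least $\eta\lambda u/2$ other vertices have labels in $\operatorname{cl}(T)$ is therefore at most
$$(32e\rho^2/\eta)^{\eta\lambda u/2}\le e^{-4\lambda u}\le n^{-2u}.$$
By a union bound, whp for every such $T$ at most $\eta\lambda|T|$ vertices, including those of $T$, have labels in $\operatorname{cl}(T)$.

Given a nonempty $S$, start with $T=\emptyset$. While some $v\in S$ has $x_v\notin\operatorname{cl}(T)$, add it to $T$. Each added set $B(x_v)$ has measure at least $p/2$ outside the earlier ones, so $T$ is scattered. At the end, all labels of $S$ lie in $\operatorname{cl}(T)$. Hence either $|T|>1/(4p)$ or $|S|\le\eta\lambda|T|$, which proves (i).

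(ii) If $|T|<400$, any one vertex of $T$ gives $|N[T]|\ge a\lambda\ge b\lambda|T|$. Otherwise, note that $T$ lies in a connected set $A$ with $|A|\le2|T|$. Moreover,
$$n\mu(B(T))\ge\lambda|T|/2\ge\max\{\lambda|A|/4,\ 100\log n\}.$$
Lemma 7, applied to the families $\{B(T'):T'\subseteq A\}$, gives $|N[T]|\ge\lambda|T|/8$.

(iii) For $T\subseteq V$, put
$$U_T=\Omega\setminus B(T),\qquad U'_T=\{x:\mu(B(x)\cap U_T)<\beta p\}.$$
If $\mu(U_T)\ge2\beta$, then (2) gives $\mu(U'_T)\le\rho^2/\beta^2\le2\beta$. So one of the two sets has measure at most $\alpha/4$.

Consider sets $T$ of size at most $1/(\beta p)=o(n)$. There are $e^{o(n)}$ of them. Conditional on the labels of $T$, the smaller of $U_T,U'_T$ contains the labels of $h$ or more vertices with probability at most
$$\Pr\big(\mathrm{Bin}(n,\alpha/4)\ge0.9\alpha n\big)=e^{-\Omega(n)}.$$
So whp this happens for no such $T$.

Suppose that $S,S'$ violate (iii). Start with $T=\emptyset$, and add vertices $v\in S$ with $x_v\notin U'_T$ for as long as possible. Each step increases $\mu(B(T))$ by at least $\beta p$, so $|T|\le1/(\beta p)$. At the end, all labels of $S$ lie in $U'_T$ and all labels of $S'$ lie in $U_T$. This is a contradiction. ∎

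**Lemma 9.** *Assume the conclusions of Lemmas 6 and 8, and (3). Then $W$ has a partition $W_1\cup W_2\cup W_3$ such that*
$$|N[S]\cap W_j|\ge K|S|\quad\text{for }j=1,2,3\text{ and all }S\subseteq V\setminus Z\text{ with }|S|\le2h.\tag{4}$$

*Proof.* Assign the vertices of $W$ to the three parts independently and uniformly. For a scattered cluster $T\subseteq V\setminus Z$, let $F_T$ be the event that $|N[T]\cap W_j|<b\lambda|T|/12$ for some $j$. By Lemma 8(ii) and (3), $|N[T]\cap W|\ge b\lambda|T|/2$. Hence $\Pr(F_T)\le3e^{-b\lambda|T|/48}$.

We apply the local lemma with weights $w_T=e^{-b\lambda|T|/100}$. The event $F_T$ depends only on the assignments in $N[T]$. At most $\Delta=200\lambda^2$ vertices lie within distance 2 of a given vertex. Consequently each vertex belongs to at most $(e\Delta)^u$ clusters of size $u$. The clusters $T'$ with $N[T']\cap N[T]\ne\emptyset$ thus have total weight at most
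$$|T|\Delta\sum_{u\ge1}\big(e\Delta e^{-b\lambda/100}\big)^u=o(|T|).$$
Taking the product over these clusters, we get $w_T\prod(1-w_{T'})\ge w_Te^{-|T|}\ge\Pr(F_T)$. So some partition avoids every $F_T$.

Given $S$ as in (4), take $T\subseteq S$ from Lemma 8(i). The components of $G^2[T]$ are scattered clusters with disjoint closed neighbourhoods. Summing over them gives
$$|N[S]\cap W_j|\ge b\lambda|T|/12\ge\min\{K|S|,\ bn/48\}=K|S|.\qquad∎$$

### 4.2 Building the cycle

The next lemma uses the Friedman–Pippenger method [9] with removal of leaves, as in [6]. We include the proof.

**Lemma 10.** *Let $h\ge2$. Let $X,R$ be disjoint vertex sets in a graph in which any two disjoint sets of at least $h$ vertices are joined by an edge. Suppose that $|X|\lceil\log_2h\rceil\le h$, and that $|N(S)\cap R|\ge20|S|$ for all $S\subseteq X\cup R$ with $|S|\le2h$. Then any disjoint pairs of vertices of $X$ can be joined by vertex-disjoint paths with interiors in $R$.*

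*Proof.* Consider rooted forests $F$ in the graph with root set $X$ and all other vertices in $R$, in which each vertex has at most two children. Let $\operatorname{ch}(v)$ be the number of children of $v$, taken to be 0 if $v\notin V(F)$. Let $\Gamma(S)$ be the set of vertices with a neighbour in $S$. For $S\subseteq X\cup R$, define
$$f(S)=\big|(\Gamma(S)\cap R)\setminus V(F)\big|-\sum_{v\in S}(2-\operatorname{ch}(v)).$$
This function is submodular. Call $F$ *good* if $f(S)\ge0$ whenever $|S|\le2h$.

The edgeless forest on $X$ is good. Deleting a non-root leaf preserves goodness: if its parent lies in $S$, both terms of $f(S)$ increase by one, and otherwise $f(S)$ cannot decrease.

Suppose that $F$ is good, that $|V(F)\cap R|\le9h$, and that $v\in V(F)$ has fewer than two children. We claim that $v$ can be given a new child while preserving goodness.

Call $S$ *tight* if $|S|\le2h$ and $f(S)=0$. A tight set satisfies $0\ge18|S|-9h$, so it has size at most $h$. By submodularity, the union of two tight sets is therefore tight. Let $S^*$ be the union of all tight sets avoiding $v$. Since $f(S^*)=0\le f(S^*\cup\{v\})$, the vertex $v$ has a neighbour $w\in R\setminus(V(F)\cup\Gamma(S^*))$. Make $w$ a child of $v$. This decreases $f(S)$ only if $v\notin S$ and $w\in\Gamma(S)$, and then only by one. No such $S$ is tight, which proves the claim.

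Now treat the pairs in turn. From each vertex of the current pair, grow a complete binary tree of depth $\lceil\log_2h\rceil$. Each tree has at least $h$ leaves and fewer than $4h$ vertices. Some edge joins the two sets of leaves. Keep the two paths from the roots to the ends of this edge, and delete the rest of both trees leaf by leaf.

All retained paths together use at most $|X|\lceil\log_2h\rceil\le h$ vertices of $R$. So the bound $9h$ holds throughout, and every pair gets joined. ∎

*Proof of $(*)$ for $k\ge k_0$.* We have $|X|\le2\sqrt n$. By (4) and Lemma 8(iii), Lemma 10 applies with $R=W_1$. Use it to join $z_i^+$ to $z_{i+1}^-$ for $1\le i<\ell$. Together with the paths $z_i^-z_iz_i^+$, this gives a path $P$ containing $X\cup\{z_1,\dots,z_\ell\}$ whose other vertices lie in $W_1$. If $\ell=0$, let $P$ be any edge inside $W_1$, which exists by (4).

Let $v_2,v_3$ be the ends of $P$, and put
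$$V_2=W_2\cup(W_1\setminus V(P))\cup\{v_2\},\qquad V_3=W_3\cup\{v_3\}.$$
We check that $G[V_j]$ is a $C$-expander for $j=2,3$. By (4), $n_j:=|V_j|\ge2Kh$. Thus $n_j/(2C)\ge h$, and Lemma 8(iii) gives the required edges between large sets.

Let $S\subseteq V_j$. If $|S|\le h$, then (4) gives $|N(S)\cap V_j|\ge C|S|$. If $h<|S|<n_j/(2C)$, then fewer than $h$ vertices lie outside $N[S]$. Hence $|N(S)\cap V_j|\ge n_j-2|S|\ge C|S|$.

By Theorem A, $G[V_j]$ has a Hamilton path starting at $v_j$. Pósa's lemma gives a nonempty set $Q_j$ of ends of such paths with $|N(Q_j)\cap V_j|<2|Q_j|$. This forces $|Q_j|>h$, so some edge joins $Q_2$ to $Q_3$. That edge, the two corresponding Hamilton paths, and $P$ form the required cycle. ∎

## 5. Bounded labels

Now let $k$ be fixed, with $s<k<k_0$. Put $\xi=1/(2kq^2)$ and $a'=a/(4q^2)$. By Lemma 4(i),
$$\lambda/q^2\le n/M\le\lambda/q.\tag{5}$$

A vertex *contains* a joint if its label does. A joint is *heavy* if at least $a'\lambda$ vertices contain it, and *light* otherwise. Every vertex outside $Z$ contains a heavy joint, since otherwise its degree would be less than $qa'\lambda<a\lambda$.

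Call two joints adjacent if some vertex contains both. A nonempty set $\mathcal X$ of joints is *linked* if it is connected under this relation. A vertex *crosses* $\mathcal X$ if its label lies in $\partial\mathcal X$.

**Lemma 11.** *There are $\gamma,L_0>0$, depending only on $s$ and $k$, such that whp the following hold.*

*(i) Every linked set $\mathcal X$ of heavy joints with $|\mathcal X|\le M/2$ is crossed by at least $\gamma\lambda|\mathcal X|$ vertices.*

*(ii) Every heavy joint is contained in at most $L_0$ vertices that also contain a light joint.*

*Proof.* We apply Lemma 7 with the following families. Given $t$ labels, consider every set $\mathcal X$ of joints occurring in them. Include both $\partial\mathcal X$ and the set of all labels containing a member of $\mathcal X$. This gives at most $2^{(q+1)t}$ sets.

Let $\mathcal X$ be linked, with $2\le u=|\mathcal X|\le M/2$. Take a spanning tree of $\mathcal X$, and for each of its edges choose a vertex containing both ends. The chosen vertices form a connected set $A$ of size less than $u$, and every joint of $\mathcal X$ occurs in their labels. By Lemma 5(i) and (5), $n\mu(\partial\mathcal X)\ge\xi\lambda u$. Lemma 7 therefore gives
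$$\mathcal X\text{ is crossed by at least }\xi\lambda u/4\text{ vertices, provided that }\xi\lambda u\ge100\log n.\tag{6}$$
Also, a single heavy joint is crossed by at least $a'\lambda$ vertices, because $q\ge2$.

*Dense case.* The proviso in (6) always holds, so (i) follows. By (5), $M\le n$, and each joint is contained in at least $\lambda/q$ vertices in expectation. So a light joint exists with probability at most $ne^{-\lambda/(8q)}=o(1)$, which proves (ii).

*Sparse case.* By (5), $m=n^{1/s+o(1)}$. The expected number of vertices containing a given $(s+1)$-set is $O(\lambda/m)=m^{-1+o(1)}$. The probability that some $(s+1)$-set is contained in $s+2$ vertices is thus at most $m^{s+1}m^{-(s+2)+o(1)}=o(1)$. Hence whp
$$\text{any two distinct joints are contained together in at most }s+1\text{ vertices}.\tag{7}$$

If $u\ge200/\xi$, then (6) applies. If $u<200/\xi$, fix $J\in\mathcal X$. By (7), at least $a'\lambda-(s+1)u\ge a'\lambda/2$ vertices contain $J$ and no other joint of $\mathcal X$. They all cross $\mathcal X$. This proves (i) with $\gamma=a'\xi/400$.

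For (ii), suppose that a heavy joint $J$ is adjacent to $g=200q^2$ light joints $J_1,\dots,J_g$. For each $i$, choose a vertex containing $J$ and $J_i$. The chosen vertices form a clique of size at most $g$. Let $U$ be the set of labels containing some $J_i$. Each $J_i$ lies in a fraction $q/M$ of all labels, and each label has $q$ joints. Therefore
$$n\mu(U)\ge gn/M\ge g\lambda/q^2=200\lambda.$$
By Lemma 7, at least $g\lambda/(4q^2)\ge ga'\lambda$ vertices have labels in $U$. This contradicts the lightness of the $J_i$. Together with (7), this proves (ii) with $L_0=(s+1)g$. ∎

*Proof of $(*)$ for fixed $k$.* Assume also that $c\le\gamma/4$. Let $\mathcal H$ be the hypergraph on the heavy joints with one hyperedge for each $v\in W$, consisting of the heavy joints of $v$. Its hyperedges are nonempty and have size at most $q$.

Consider a partition of $V(\mathcal H)$ into two nonempty parts. Let $\mathcal Y$ be the smaller part, and let $\mathcal X$ be a maximal linked subset of $\mathcal Y$. At least $\gamma\lambda|\mathcal X|$ vertices cross $\mathcal X$. By maximality, each of them contains a joint outside $\mathcal Y$.

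The vertices containing a given joint form a clique. So by (3), at most $2c\lambda|\mathcal X|$ of the crossing vertices lie outside $W$. At most $L_0|\mathcal X|$ of them contain a light joint. Hence at least $(\gamma\lambda/2-L_0)|\mathcal X|\ge2q$ hyperedges meet both parts.

It follows that, for any partition $\mathcal P$ of $V(\mathcal H)$ with at least two parts, at least $2q|\mathcal P|/q=2|\mathcal P|$ hyperedges meet more than one part. Theorem B gives two spanning trees $T_1,T_2$ on the heavy joints. Their edges represent distinct vertices of $W$, each containing both ends of its edge.

Build a multigraph on the heavy joints as follows.

1. Start with $T_1$.
2. For each $i\le\ell$, add an edge, possibly a loop, from a heavy joint of $z_i^-$ to a heavy joint of $z_i^+$. It represents the path $z_i^-z_iz_i^+$.
3. Pair up the joints that now have odd degree. Add the symmetric difference of the paths in $T_2$ joining these pairs.
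4. For each $v\in W$ not yet represented, add a loop representing $v$ at one of its heavy joints.

This multigraph is connected and has even degrees, so it has an Euler tour. Replace each edge of the tour by the vertex or the suitably oriented path that it represents. Consecutive edges of the tour meet at a joint, so the corresponding consecutive vertices both contain that joint and are adjacent in $G$. Every vertex of $W\cup X\cup\{z_1,\dots,z_\ell\}$ occurs exactly once. This proves $(*)$. ∎

## 6. Proofs of the theorems

*Proof of Theorem 1.* By passing to subsequences, we may assume either that $k\ge k_0$ always or that $k<k_0$ is constant. There are finitely many values $k<k_0$. So Sections 3–5 prove (a) with a constant $c_0\le a/2$ depending only on $s$.

Take $c=c_0/2$, and let $D$ be $c\lambda$-thin. The degree-one vertices of $G-D$ lie in $Z$, so by Lemma 6 their edges in $G-D$ form a matching. Add the vertices of this matching to $D$, obtaining a set $D'$. This set is $(c\lambda+2)$-thin, and hence $c_0\lambda$-thin.

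No other vertex of $Z$ loses a neighbour in this step, and every remaining vertex outside $Z$ retains degree at least 2. By (a) applied to $D'$, the non-isolated vertices of $G-D$ that are still unmatched form the vertex set of a cycle. Adding a maximum matching of that cycle proves (b). ∎

To obtain the limiting probabilities, we need the usual minimum degree calculation for all parameters.

**Lemma 12.** *Fix $r\ge1$. If $\lambda-\log n-(r-1)\log\log n\to\omega\in[-\infty,\infty]$, then*
$$\Pr(\delta(G)\ge r)\to\exp\big(-e^{-\omega}/(r-1)!\big).$$
*If $ne^{-\lambda}\to\infty$, then whp $G$ has at least $ne^{-\lambda}/2$ isolated vertices.*

*Proof.* If $\omega=\infty$, then $n\Pr(\mathrm{Bin}(n-1,p)<r)\to0$, which suffices. In all other cases the parameters are sparse.

Fix $j\ge0$, and assume $\lambda\ge1$ if $j>0$. Let $Y$ count the vertices of degree $j$. Let $I_g$ count the ordered $g$-tuples of distinct, pairwise nonadjacent vertices of degree $j$. We claim that, for fixed $g$,
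$$\mathbb EI_g=(1+o(1))\nu^g,\qquad\text{where }\nu=ne^{-\lambda}\lambda^j/j!.\tag{8}$$

A given $g$-tuple is pairwise nonadjacent with probability $1-O(p)$. Condition on labels for which it is. By Lemma 4(iii), each other vertex is independently adjacent

* to one specified member and no other with probability $(1-O(\theta))p$;
* to two or more members with probability $O(\theta p)$;
* to no member with probability $1-gp+O(\theta p)$.

We have $\theta\lambda\to0$ and $np^2\to0$. Thus the configurations in which all $g$ degrees equal $j$ and no neighbour is shared have total probability $(1+o(1))(e^{-\lambda}\lambda^j/j!)^g$. Those with a shared neighbour contribute $O(\theta\lambda^{gj}e^{-g\lambda})$. This proves (8).

Suppose that $\nu\to\infty$. Since $Y=I_1$ and $Y(Y-1)\le I_2+jY$, Chebyshev's inequality gives $Y\ge\nu/2$ whp. Taking $j=0$ proves the claim about isolated vertices. The case $\omega=-\infty$ also follows: take $j=0$ when $\lambda\le\log n-\log\log n$, and $j=r-1$ otherwise.

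Finally, let $\omega$ be finite and take $j=r-1$. Then $\nu\to\nu_0=e^{-\omega}/(r-1)!$. By (8), whp no vertex has degree less than $j$.

Any $g$-tuple of degree-$j$ vertices consists of a maximal independent subtuple and some of its at most $jg$ neighbours. So the falling factorial satisfies $(Y)_g=O(I_1+\dots+I_g)$, and every moment of $Y$ is bounded. By Lemma 6, whp $(Y)_g=I_g$. The Cauchy–Schwarz inequality now gives $\mathbb E[(Y)_g-I_g]\to0$, and so $\mathbb E(Y)_g\to\nu_0^g$. Hence $Y$ converges in distribution to a Poisson variable of mean $\nu_0$. ∎

*Proof of Theorem 2.* If $\lambda<(1-c)\log n$, then whp $\delta(G)=0$ by Lemma 12, and the three listed assertions hold trivially.

Otherwise apply Theorem 1. Taking $D=\emptyset$ gives the assertions on Hamilton cycles and perfect matchings. If $|D|<\min\{\delta(G),c\lambda\}$, then $D$ is $c\lambda$-thin and $G-D$ has no isolated vertex. By (a), $G-D$ is connected. Thus $\min\{\delta(G),c\lambda\}\le\kappa(G)\le\delta(G)$.

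The limits follow from Lemma 12. We may replace $\lambda$ by $\tilde\lambda$, because $\tilde\lambda=\lambda+o(1)$ in the sparse case and $\tilde\lambda\ge\lambda>\log^2n$ in the dense case. ∎

*Proof of Theorem 3.* Let $\zeta>0$ be a constant that is sufficiently small in terms of $c$. Put
$$n=\lceil(1+\zeta)p^{-1}\log(1/p)\rceil,\qquad n'=\lfloor(1-\zeta)p^{-1}\log(1/p)\rfloor,\qquad t_0=\lfloor n/\log^2n\rfloor.$$
Then $\log n\sim\log n'\sim\log(1/p)$. By Lemma 12, whp $\delta(G_n)\ge\max\{r,2\}$, and whp $G_{n'}$ has at least $n^{\zeta/2}$ isolated vertices.

Conditional on its size, the set of isolated vertices of $G_{n'}$ is a uniformly random subset of $[n']$. So whp it meets $[t_0]$. Also, vertex 1 is whp isolated in $G_{t_0}$, since $t_0p\to0$. Hence whp every $G_t$ with $t\le n'$ has an isolated vertex, and both hitting times lie in $(n',n]$.

In $G_n$, a given vertex has at least $c\lambda/3$ neighbours in $\{n'+1,\dots,n\}$ with probability at most $(9e\zeta/c)^{c\lambda/3}\le n^{-2}$. So whp this set is $(c\lambda/2)$-thin.

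Apply Theorem 1(a) to $G_n$, taking $D$ to be $\{t+1,\dots,n\}$ together with at most $r-1$ further vertices. It shows that whp, simultaneously for all $n'<t\le n$, the graph $G_t$ is $r$-connected if $\delta(G_t)\ge r$ and Hamiltonian if $\delta(G_t)\ge2$. ∎
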